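\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\CR{\mathcal R}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An involution and universal character rings]{An involution and the universal character ring of some one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2000 {\em Mathematics Classification:} 57M27.}

\begin{abstract}
A.~T.~Tran found two polynomials that define the universal character ring of the group $\la a,w \mid w^n\overleftarrow{r}=r^{-1}w^{n-k}\ra$, for $k=1$ and for $k=2$. We give one short proof of both results. The trace differences that define the ring change sign under an involution of the free group, and it suffices to apply this fact to two words. The same involution handles every relation between two palindromes.
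\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\subsection{The character variety and the universal character ring}

Write $F$ for the free group on $a$ and $w$, and put $\CR:=\BC[x,y,z]$. A representation $\rho:F\to SL_2(\BC)$ has coordinates
$$x=\tr\rho(a),\qquad y=\tr\rho(w),\qquad z=\tr\rho(aw).$$
The Fricke--Klein--Vogt theorem (see \cite{LM}) says that every point of $\BC^3$ arises in this way, and that each $u\in F$ has a unique polynomial $P_u\in\CR$ with $\tr\rho(u)=P_u(x,y,z)$ for all $\rho$. Conjugate words have the same polynomial.

Given a quotient $G$ of $F$, let $I_G\subset\CR$ be the ideal generated by the differences $P_u-P_v$, where $u,v\in F$ have the same image in $G$. The \emph{universal character ring} of $G$ is $\CR/I_G$, and the zero set of $I_G$ is the \emph{character variety} of $G$. The results below describe the ideal itself, not just its zero set.

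\subsection{Main results}

Let $\overleftarrow{u}$ denote the word $u$ read from right to left, and call $u$ a \emph{palindrome} if $\overleftarrow{u}=u$. Our purpose is to give a simpler proof of the following two theorems of Tran, in which $r\in F$ and $n\in\BZ$ are arbitrary.

\begin{thm}[{\cite[Thm 1]{Tr1}}]
If $G=\la a,w \mid w^n\overleftarrow{r}=r^{-1}w^{n-1}\ra$, then
$$I_G=\big(P_{\overleftarrow{r}}-P_{r^{-1}w^{-1}},\ \ P_{w^n\overleftarrow{r}a}-P_{r^{-1}w^{n-1}a}\big).$$
\label{main1}
\end{thm}

\begin{thm}[{\cite[Thm 2]{Tr1}}]
If $G=\la a,w \mid w^n\overleftarrow{r}=r^{-1}w^{n-2}\ra$, then
$$I_G=\big(P_{\overleftarrow{r}}-P_{r^{-1}w^{-2}},\ \ P_{w^n\overleftarrow{r}aw^{-1}}-P_{r^{-1}w^{n-2}aw^{-1}}\big).$$
\label{main2}
\end{thm}

At $n=0$ the relations become $\overleftarrow{r}wr=1$ and $\overleftarrow{r}w^2r=1$. This gives the results \cite[Thms 5 and 6]{Tr1} on palindromic relators, which apply to tunnel number one knots by \cite{HTT}. The applications to pretzel knots in \cite{Tr1} need only the statements above, and we do not repeat them. For other work on character varieties from palindromic presentations, see \cite{CaSp}.

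The proof in \cite{Tr1} starts from five generators of $I_G$, obtained in \cite{Tr2} by a double induction, and removes one of them with a trace identity in three words. It then treats the two families separately, through five more propositions, two of which solve recurrences in $n$ by Chebyshev polynomials.

We replace these steps by a symmetry. The generators of $I_G$ are indexed by words, and there is an involution $u\mapsto u'$ of the set $F$ that changes the sign of each generator (Proposition \ref{sign}). Both theorems follow on taking $u=w^{1-n}$ and $u=a$. We use no induction on $n$ and no Chebyshev polynomials, and we quote only the Fricke--Klein--Vogt and Cayley--Hamilton theorems.

The involution is not tied to powers of $w$, so we also obtain the following.

\begin{thm}
If $p,q\in F$ are palindromes and $G=\la a,w \mid p=q\ra$, then $I_G$ can be generated by two polynomials.
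\label{pal}
\end{thm}

\begin{remark}
The three lemmas of Section \ref{prelim} are standard, and we prove them for completeness. Lemma \ref{star} is equivalent to the identity $P_{\overleftarrow{u}}=P_u$ of \cite[Lem 3.2.2]{Le}. Working in the algebra spanned by words is the method of Brumfiel and Hilden \cite{BH}; Berest and Samuelson \cite{BS} study this algebra for $F$, together with the automorphism that inverts both generators. Trace-preserving symmetries are used to discard generators of $I_G$ in \cite{Tr1,Tr2,Tr3}, and our Identity \eqref{second} is a variant of \cite[Props 2.2 and 2.4]{Tr1}. What we add is the involution $u\mapsto u'$, which is fitted to the relation, and a choice of spanning words fitted to the involution.
\end{remark}

\subsection{Plan of the paper}

Section \ref{prelim} contains the standard lemmas. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{proofs}. Section \ref{palindromes}, on which they do not depend, proves Theorem \ref{pal}.

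\section{Preliminary facts and lemmas}
\label{prelim}

\subsection{Inverting the generators}

Let $u\mapsto u^*$ be the automorphism of $F$ with $a^*=a^{-1}$ and $w^*=w^{-1}$. Then $u^{**}=u$ and $(u^{-1})^*=\overleftarrow{u}$. In particular $p^*=p^{-1}$ for every palindrome $p$.

\begin{lemma}
For every $u\in F$ one has $P_{u^*}=P_u$.
\label{star}
\end{lemma}

\begin{proof}
The words $a^*=a^{-1}$, $w^*=w^{-1}$ and $(aw)^*=(wa)^{-1}$ have traces $x$, $y$ and $z$. So the representations $u\mapsto\rho(u^*)$ and $\rho$ have the same coordinates.
\end{proof}

\subsection{The algebra of words}

View a word $u$ as the matrix-valued function $\rho\mapsto\rho(u)$, and an element of $\CR$ as a scalar function of $\rho$. The $\CR$-linear combinations of words form an algebra $A$ of functions. Taking traces gives an $\CR$-linear map $\tr:A\to\CR$ with $\tr u=P_u$. By the Cayley--Hamilton theorem,
\begin{equation}
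u+u^{-1}=P_u \quad\text{in } A, \qquad\text{for all } u\in F.
\label{CH}
\end{equation}

\begin{lemma}
For every integer $m$, the words $w^m,\ w^{m+1},\ a,\ aw^{-1}$ span $A$ over $\CR$.
\label{span}
\end{lemma}

\begin{proof}
By \eqref{CH}, $w^{j-1}+w^{j+1}=yw^j$ for all $j$. Hence any two consecutive powers of $w$ span the same module $K$, which contains all powers of $w$. The four words therefore span $M:=K+aK$, and $MK=M$.

Since $a^{-1}=x-a$, we also have $M=K+a^{-1}K$. This gives $aM=M$. It also gives $wM\subset M$, because $wa^{-1}=P_{aw^{-1}}-aw^{-1}\in M$ by \eqref{CH}. Thus $M$ is stable under left multiplication by $a$ and $w$, and so by $a^{-1}=x-a$ and $w^{-1}=y-w$. As $M$ contains $1$, it contains every word.
\end{proof}

\subsection{The ideal of a relation}

For $G=\la a,w\mid U=V\ra$, define an $\CR$-linear map
$$f:A\to\CR,\qquad f(X):=\tr\big((U-V)X\big).$$
On a word $u$ its value is $f(u)=P_{Uu}-P_{Vu}$.

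\begin{lemma}
One has $I_G=f(A)$.
\label{ideal}
\end{lemma}

\begin{proof}
Each $f(u)$ with $u\in F$ lies in $I_G$, so the ideal $f(A)$ is contained in $I_G$. Conversely, two elements of $F$ that are equal in $G$ are joined by finitely many moves $gUh\leftrightarrow gVh$ with $g,h\in F$. Each move changes the trace polynomial by $\pm f(hg)$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}
\label{proofs}

\subsection{The involution}

\begin{proposition}
Let $U=p\overleftarrow{r}$ and $V=r^{-1}q$, where $p$ and $q$ are palindromes. For $u\in F$ put $u':=q^{-1}u^*p^{-1}$. Then $f(u')=-f(u)$.
\label{sign}
\end{proposition}

\begin{proof}
The word $(Vu)^*=\overleftarrow{r}q^{-1}u^*$ is conjugate to $Uu'=p\,(\overleftarrow{r}q^{-1}u^*)\,p^{-1}$. So Lemma \ref{star} gives
$$f(u)=P_{Uu}-P_{Uu'}.$$
The right-hand side changes sign when $u$ is replaced by $u'$, since $u''=q^{-1}(qup)p^{-1}=u$.
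\end{proof}

Now let $k\in\{1,2\}$, and take $p=w^n$ and $q=w^{n-k}$. Then $U=V$ is the relation of Theorem $k$, and $u'=w^{k-n}u^*w^{-n}$. The first polynomial in that theorem is
$$Q:=f(w^{-n})=P_{\overleftarrow{r}}-P_{r^{-1}w^{-k}}.$$
The second is $f(a)$ when $k=1$, and $f(aw^{-1})$ when $k=2$. By Lemmas \ref{span} and \ref{ideal},
\begin{equation}
I_G=\big(Q,\ f(w^{1-n}),\ f(a),\ f(aw^{-1})\big).
\label{four}
\end{equation}
We have $(w^{1-n})'=w^{k-1-n}$ and, by \eqref{CH},
$$a'=(aw^{n-k})^{-1}w^{-n}=P_{aw^{n-k}}\,w^{-n}-aw^{-k}.$$
For these two words, Proposition \ref{sign} reads
\begin{align}
f(w^{1-n})&=-f(w^{k-1-n}), \label{first}\\
f(aw^{-k})&=f(a)+P_{aw^{n-k}}\,Q. \label{second}
\end{align}

\subsection{Proof of Theorem \ref{main1}}

Let $k=1$. Then \eqref{first} says $f(w^{1-n})=-Q$, and \eqref{second} says $f(aw^{-1})=f(a)+P_{aw^{n-1}}Q$. By \eqref{four}, $I_G=(Q,\,f(a))$. \qed

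\subsection{Proof of Theorem \ref{main2}}

Let $k=2$. Then \eqref{first} says $f(w^{1-n})=0$. Since $aw^{-2}=y\,aw^{-1}-a$, Identity \eqref{second} says
$$2f(a)=y\,f(aw^{-1})-P_{aw^{n-2}}\,Q.$$
By \eqref{four}, $I_G=(Q,\,f(aw^{-1}))$. \qed

\section{Relations between palindromes}
\label{palindromes}

\subsection{Proof of Theorem \ref{pal}}

A reduced palindrome has the form $he\overleftarrow{h}$, where $e$ is $1$ or a letter. Because $g^{-1}=g^{-1}gg^{-1}$ for $g=a,w$, we may take $e\in\{1,a,w\}$. Write $p=h_1e_1\overleftarrow{h_1}$ and $q=h_2e_2\overleftarrow{h_2}$ in this way, and put $r:=h_2^{-1}h_1$. The relation $p=q$ is then equivalent to $re_1\overleftarrow{r}=e_2$. Exchanging $a$ and $w$ only exchanges $x$ and $y$, so two cases remain.

Suppose first that the relation is $rw^i\overleftarrow{r}=w^j$ with $i,j\in\{0,1\}$. If $i-j=1$, Theorem \ref{main1} applies. Otherwise put $s:=rw^{-1}$. The relation becomes $sw^{i+2}\overleftarrow{s}=w^j$ with $i+2-j\in\{1,2\}$, and Theorem \ref{main1} or Theorem \ref{main2} applies.

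Suppose next that the relation is $a\overleftarrow{r}=r^{-1}w$. The involution of Proposition \ref{sign} is now $u'=w^{-1}u^*a^{-1}$. It exchanges $1$ with $(aw)^{-1}$, and $w^{-1}$ with $a^{-1}$. By \eqref{CH} these four words have the same span as $1,\ w,\ a,\ aw^{-1}$, which is $A$ by Lemma \ref{span}. Hence $I_G=(f(1),\,f(w^{-1}))$ by Lemma \ref{ideal}. \qed

\end{document}
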